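\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{maincor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\hx}{\hat x}
\newcommand{\hy}{\hat y}
\newcommand{\hf}{\hat f}
\newcommand{\hmu}{\hat\mu}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\title{Spectral decomposition for smooth surface endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
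For a $C^\infty$ local diffeomorphism of a closed surface and any $\chi>0$, we prove that the ergodic measures whose entropy exceeds the logarithm of the degree by $\chi$ lie in finitely many homoclinic classes. Each of these classes has a unique measure maximizing its entropy. This proves the measured form of a conjecture of Ghezal. We also disprove its original form, which counts the closures of the classes: infinitely many closures can share a horseshoe of arbitrarily large entropy. The main argument counts homoclinic points in two passes, backward along a stable arc and then forward along an unstable arc.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result on homoclinic classes}
Let $M$ be a closed connected surface and let $f:M\to M$ be a $C^\infty$ local diffeomorphism. All points have the same number $d=\deg(f)$ of preimages. An ergodic measure $\mu$ with entropy $h(\mu)>\log d$ is of \emph{saddle type}: it has one positive and one negative Lyapunov exponent. Two ergodic measures of saddle type are \emph{homoclinically related} if the unstable manifolds of each one meet the stable manifolds of the other transversally. The equivalence classes are the \emph{measured homoclinic classes}. The entropy of a class $\cH$ is
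\[
h(\cH)=\sup_{\mu\in\cH}h(\mu).
\]

For $d=1$, the spectral decomposition theorem of Buzzi, Crovisier and Sarig \cite{BCS} says that only finitely many classes have entropy above any given $\chi>0$. For $d\geq2$ and $h_{top}(f)>\log d$, Ghezal \cite{Gh} proved finiteness for the classes whose entropy is sufficiently close to $h_{top}(f)$. He conjectured that a spectral decomposition holds at every level above $\log d$. We prove this for measured classes. From now on $d\geq2$.

\begin{mainthm}\label{A}
Let $f$ be a $C^\infty$ local diffeomorphism of a closed surface. For every $\chi>0$, only finitely many measured homoclinic classes satisfy $h(\cH)>\log\deg(f)+\chi$.
\end{mainthm}

The threshold cannot be lowered. Let $g$ be a circle diffeomorphism with infinitely many hyperbolic attracting fixed points. Then $(x,y)\mapsto(dx,g(y))$ has infinitely many classes of entropy $\log d$.

\subsection{Measures carried by a class}
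Each piece of the decomposition has a canonical measure.

\begin{mainthm}\label{B}
Every measured homoclinic class with $h(\cH)>\log\deg(f)$ contains a unique measure $\mu_\cH$ of entropy $h(\cH)$. Any sequence of measures in $\cH$ whose entropies tend to $h(\cH)$ converges to $\mu_\cH$.
\end{mainthm}

Uniqueness comes from the coding of Lima, Obata and Poletti \cite{LOP}. Existence and convergence are the new assertions. The classes of top entropy give back the finiteness of ergodic measures of maximal entropy (m.m.e.'s) proved in \cite{Gh}, by an independent argument. Theorem~\ref{A} also applies to measures whose entropy is far from maximal.

\begin{maincor}
For every $\chi>0$, only finitely many ergodic SRB measures have entropy larger than $\log\deg(f)+\chi$.
\end{maincor}

\subsection{Topological homoclinic classes}
The \emph{topological homoclinic class} $\HC(\mu)$ is the closure of the union of the supports of the measures related to $\mu$. Conjecture~1 of \cite{Gh} is stated for these sets. It predicts that only finitely many of them satisfy $h_{top}(f,\HC(\mu))>\log d+\chi$. For diffeomorphisms the measured and topological statements agree \cite{BCS}. For endomorphisms the topological one is false.

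\begin{mainthm}\label{C}
For every $H>0$ there are a $C^\infty$ local diffeomorphism of $\mathbb T^2$ of degree $4$, a horseshoe $\Lambda$ of entropy larger than $H$, and saddle fixed points $p_1,p_2,\dots$ such that the sets $\HC(p_k)$ are pairwise distinct and all contain $\Lambda$.
\end{mainthm}

So the closure of a class can have much more entropy than the class. In particular, Theorem~\ref{B} cannot be obtained by maximizing the entropy on the closure.

\subsection{New difficulties below the topological entropy}
Suppose that measures $\mu_k$ from distinct classes converge to $\nu$. If $h(\mu_k)\to h_{top}(f)$, no part of a typical orbit can afford to lose entropy. In \cite{Gh} this forces the unstable manifolds of $\mu_k$ to reach \emph{every} class charged by $\nu$. A single intersection in the other direction then closes a cycle.

At a lower level there is entropy to spare. The unstable manifolds of $\mu_k$ must still reach some class of $\nu$, and so must the stable ones, but these classes may differ. The planar argument of \cite{BCS} does not apply either. Unstable manifolds of an endomorphism may cross each other, so a rectangle does not trap them. Theorem~\ref{C} shows that a class can shadow a horseshoe for arbitrarily long times without being related to it.

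\subsection{A heuristic overview of the proof}
Theorems~\ref{A} and~\ref{B} follow from one inequality, Proposition~\ref{main}. It says that an ergodic component of $\nu$ which is not related to the $\mu_k$ contributes at most $\log d$ to their entropy.

\head{Part 1: Two kinds of traps.}
Near an unrelated component, one of the two homoclinic intersections is missing. In the first case, short unstable arcs of $\mu_k$ are caught in thin stable strips. In the second, \emph{entire} connected stable arcs of $\mu_k$ are caught in small rectangles. These barriers follow \cite{BCS,Gh}. We choose them after fixing the length of the time windows, so they need no Markov property.

\head{Part 2: A backward count.}
We take about $e^{nh(\mu_k)}$ points on an unstable arc whose $n$-th images lie on one stable arc $\sigma$. For each point we first record the component of $f^{-n}(\sigma)$ that contains it. This costs $\log d$ per iterate near the unrelated components. Elsewhere we record the full itinerary, which determines the inverse branch at no extra cost.

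\head{Part 3: A forward count.}
Points with the same record lie on the same connected stable arc. They therefore have the same itinerary in all traps of the second kind, at all times. We can now follow the unstable arc forward with Yomdin theory, and traps of the first kind create no entropy either. The order of the two counts is the main new idea.

\subsection{Comments and questions}
Two problems raised in \cite{Gh} are not solved here. We do not know whether a transitive map with $h_{top}(f)>\log d$ has a unique m.m.e. Our results also say nothing about the m.m.e.'s when $h_{top}(f)=\log d$.

\subsection{Previous finiteness results}
Spectral decomposition goes back to Smale \cite{Sm} for Axiom~A diffeomorphisms. Its non-uniform version on surfaces is due to \cite{BCS}. For non-invertible maps, finiteness of m.m.e.'s was proved for smooth interval maps by Buzzi \cite{Bu}, for several non-uniformly hyperbolic families in \cite{LOP}, and for surface local diffeomorphisms with $h_{top}(f)>\log d$ in \cite{Gh}. Strong positive recurrence was established for surface diffeomorphisms in \cite{SPR}, for diffeomorphisms of any dimension with an entropy gap by Burguet, Liao and Tong \cite{BLT}, and for strongly entropy expanding maps by Delplanque and Li \cite{DL}. That property concerns measures of nearly maximal entropy. To our knowledge, \cite[Theorem B]{Gh} is the closest earlier result to Theorem~\ref{A}.

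\subsection{Outline of the paper}
Section~\ref{s2} lists the known results that we use. Section~\ref{s3} builds the traps, and Section~\ref{s4} prepares the backward count. Section~\ref{s5} proves the entropy inequality. Section~\ref{s6} constructs the example. The main theorems are deduced in Section~\ref{s7}.

\head{Conventions.}
Measures are invariant Borel probability measures, and arcs are compact. We write $t^+=\max(t,0)$ and
\[
B_n(x,\eta)=\{y:\dist(f^ix,f^iy)<\eta\text{ for }0\leq i\leq n\}.
\]
A set is $(n,\eta)$-separated if none of its points lies in the ball $B_n(\cdot,\eta)$ of another. Since $f$ is a self-covering of degree at least two, $M$ is a torus or a Klein bottle. We use a flat metric, so that $M=\R^2/\Gamma$ with $\Gamma$ a group of isometries.

\section{Pesin theory, entropy and Yomdin theory}\label{s2}

\subsection{Pesin blocks and homoclinic classes}
Let $(M_f,\hf)$ be the natural extension, with points $\hx=(x_n)_{n\in\Z}$, and let $\hmu$ denote the lift of a measure $\mu$. The inequalities of Ruelle and Liu \cite{Liu} bound $h(\mu)$ by the sum of the positive exponents, and by $\log d$ minus the sum of the negative exponents. This is why $h(\mu)>\log d$ implies saddle type.

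Let $\cO$ be a saddle periodic orbit. A \emph{stable arc} of $\cO$ is an arc that some iterate of $f$ maps diffeomorphically into a local stable manifold of $\cO$. An \emph{unstable arc} is the image under an iterate of an arc in a local unstable manifold of $\cO$. Their unions are $W^s(\cO)$ and $W^u(\cO)$. We write $\cO\preceq\cO'$ if an unstable arc of $\cO$ meets a stable arc of $\cO'$ transversally. The two orbits are related when $\cO\preceq\cO'$ and $\cO'\preceq\cO$.

Let $\mu$ be ergodic of saddle type. We use the following facts; see \cite{KM,QXZ} for the first two and \cite{LOP} for the third.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The measure $\hmu$ is carried by countably many compact \emph{Pesin blocks}. On a block, the $C^\infty$ arcs $W^s_{loc}(x_0)$ and $W^u_{loc}(\hx)$ are transverse at $x_0$ and vary continuously in the $C^1$ topology. The forward iterates on $W^s_{loc}(x_0)$, and the inverse branches along $\hx$ on $W^u_{loc}(\hx)$, are uniformly Lipschitz. Two local stable manifolds that meet at an interior point coincide near that point.

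\item\label{P2} Let $\hat p$ belong to a block and let $\eta>0$. There is a neighborhood $N$ of $\hat p$ in the block with the following property, for all arcs $\gamma$ and $\sigma$ sufficiently $C^1$-close to $W^u_{loc}(\hat p)$ and $W^s_{loc}(p_0)$. If $\hx$ and $\hf^n\hx$ lie in $N$, then some $z\in\gamma\cap B_n(x_0,\eta)$ satisfies $f^nz\in\sigma$. (Apply the graph transform to $\gamma$ along the orbit of $\hx$, in Pesin charts of size less than $\eta$.)

\item\label{P3} The class of $\mu$ contains a periodic orbit. For any such orbit $\cO$ and $\hmu$-almost every $\hx$, the arcs $W^s_{loc}(x_0)$ and $W^u_{loc}(\hx)$ are $C^1$ limits of stable and unstable arcs of $\cO$.
\end{enumerate}

In particular there are countably many classes. If $\nu=\int\nu_x\,d\nu(x)$ is an ergodic decomposition, the set $\{x:\nu_x\in\cH\}$ is measurable. Indeed, it is defined almost everywhere by the existence of two transverse intersections.

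We also need the dynamical Sard theorem \cite[Section 4]{BCS}. Let $K$ be a horseshoe of a $C^\infty$ embedding of an open subset of $M$ into $M$. Its local stable manifolds form a lamination with $C^\infty$ leaves and Lipschitz holonomies. The leaves near any given one cut a transversal in a set of positive Hausdorff dimension. For each $r$, the leaves tangent to a given $C^r$ curve form a set of transverse dimension at most $1/r$. This gives:

\begin{enumerate}[resume,label=(P\arabic*)]
\item\label{P4} A $C^\infty$ curve that meets all the leaves near a given one meets one of them transversally. It then meets transversally the stable manifold of every periodic orbit of $K$, since that manifold is $C^1$-dense in the lamination.
\end{enumerate}

\subsection{Entropy}
We use the Brin--Katok theorem \cite{BK} in the following form.

\begin{enumerate}[resume,label=(P\arabic*)]
\item\label{P5} If $\mu$ is ergodic and $t<h(\mu)$, then for all small $\eta$ and $\mu$-almost every $x$, we have $\mu(B_n(x,\eta))\leq e^{-nt}$ for all large $n$. Consequently, for $\eta$ small and $n$ large, a set whose measure is bounded below cannot be covered by $o(e^{nt})$ balls $B_n(\cdot,\eta)$.
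\end{enumerate}

\begin{lemma}\label{points}
Let $\mu$ be ergodic of saddle type and let $\cO$ be a periodic orbit in its class. Fix $t<h(\mu)$, $\epsilon>0$, a continuous function $\varphi$, and an open set $W$ with $\mu(W)>0$. There are $\eta>0$, an unstable arc $\gamma$ of $\cO$, and a stable arc $\sigma$ of $\cO$ of length at most $1$, with the following property. For infinitely many $n$ there is an $(n,\eta)$-separated set $Z\subset\gamma\cap W\cap f^{-n}(\sigma)$ with $\#Z\geq e^{nt}$ and
\[
\frac1n\sum_{i<n}\varphi(f^iz)\leq\int\varphi\,d\mu+\epsilon\qquad\text{for all }z\in Z.
\]
\end{lemma}

\begin{proof}
Take $t<t'<h(\mu)$. Choose $\eta$ so that \ref{P5} holds for $t'$ and the radius $3\eta$, and so that $\varphi$ varies by less than $\epsilon/2$ between points at distance less than $\eta$. We also require that the points whose $\eta$-ball lies in $W$ have positive measure.

Choose a set $E$ of positive $\hmu$-measure that lies in a Pesin block, projects into this set of points, and on which \ref{P5} and the Birkhoff theorem for $\varphi$ hold uniformly. Take a point $\hat p\in E$ in the support of $\hmu|_E$ at which \ref{P3} holds. Use it to choose $\gamma$ and $\sigma$, and replace $E$ by its intersection with the neighborhood given by \ref{P2}.

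For infinitely many $n$ we have $\hmu(E\cap\hf^{-n}E)>\hmu(E)^2/2$. A maximal $(n,3\eta)$-separated subset of the projection of this set has at least $\frac12\hmu(E)^2e^{nt'}$ points. Replace each of them by the point given by \ref{P2}.
\end{proof}

\subsection{Yomdin theory}
Fix $r\geq1$, $\delta>0$ and a $C^\infty$ curve $\gamma:[0,1]\to M$. Call an interval $I\subset[0,1]$ \emph{$t$-small} if, after an affine reparametrization of $I$ by $[0,1]$, the derivatives of orders $1,\dots,r$ of $f^i\circ\gamma|_I$ are bounded by $\delta$ for all $0\leq i\leq t$. Subintervals of a $t$-small interval are $t$-small. Yomdin's lemma \cite{Yo} (see also \cite{Bu}), applied to a large iterate of $f$, gives the following.

\begin{enumerate}[resume,label=(P\arabic*)]
\item\label{P6} For every $\epsilon>0$ there are $r$ and $C\geq1$ such that this holds for all small $\delta$, all curves $\gamma$, and all $t\geq0$, $m\geq1$, $x\in M$. If $I$ is $t$-small, then $\{s\in I:f^t\gamma(s)\in B_m(x,\delta)\}$ is covered by at most $Ce^{\epsilon m}$ intervals that are $(t+m)$-small.
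\end{enumerate}

\section{Small $us$-rectangles and trapped arcs}\label{s3}

Fix $\delta>0$. Let $\cO$ be a saddle periodic orbit, $m\geq1$ and $\rho>0$. We define two open sets.
\begin{itemize}
\item $U(\cO,m,\rho)$ is the set of points having a neighborhood $V$ and a ball $B=B_m(x,\delta)$ with this property. For every saddle orbit $\cO'\not\preceq\cO$, each unstable arc of $\cO'$ of diameter less than $\rho$ that meets $V$ is contained in $B$.
\item $S(\cO,m)$ is the set of points having a neighborhood $V$ and a ball $B=B_m(x,\delta)$ with this property. For every saddle orbit $\cO'$ whose class has entropy larger than $\log d$ and such that $\cO\not\preceq\cO'$, each stable arc of $\cO'$ that meets $V$ is contained in $B$.
\end{itemize}
The second definition puts no bound on the length of the arc.

\begin{prop}\label{trap}
Let $\mu$ be ergodic with $h(\mu)>\log d$, and let $\cO$ be a periodic orbit in its class. Then the sets
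\[
\bigcup_{\rho>0}\bigcap_{m\geq1}U(\cO,m,\rho)\qquad\text{and}\qquad\bigcap_{m\geq1}S(\cO,m)
\]
have full $\mu$-measure.
\end{prop}

\subsection{Accumulation on both sides}

\begin{lemma}\label{sides}
Let $\mu$ and $\cO$ be as in Proposition~\ref{trap}. For $\mu$-almost every $x$ there is a chart around $x$ in which $W^s_{loc}(x)$ is a horizontal graph $s$, and:
\begin{enumerate}[label=(\alph*)]
\item $s$ is a $C^1$ limit of stable arcs of $\cO$ that are graphs strictly above $s$, and also of such graphs strictly below $s$;
\item on each side of $x$ in $s$, and arbitrarily close to $x$, there are points where an unstable arc of $\cO$ crosses $s$ transversally.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a null set, $M_f$ is covered by countably many compact sets $N$ of the following kind. The set $N$ lies in a Pesin block, and \ref{P3} holds at all its points. In a square chart $D$ containing its projection, each $\hx\in N$ has a stable graph $s_{\hx}$ over the horizontal axis and an unstable graph $u_{\hx}$ over the vertical axis. These graphs have slope less than $1/10$, and each stable graph meets each unstable graph exactly once. By \ref{P3}, it suffices to prove (a) and (b) with these graphs in place of the arcs of $\cO$.

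(a) The stable graphs are pairwise equal or disjoint. Each one has zero $\mu$-measure by \ref{P5}, since it is covered by a number of balls $B_n(\cdot,\eta)$ that does not depend on $n$. Order the graphs by their height on the vertical axis. Only countably many heights are isolated from above or from below. So for almost every $\hx\in N$, the height of $s_{\hx}$ is a limit of other heights from both sides. By compactness of $N$ and \ref{P1}, the corresponding graphs converge to $s_{\hx}$.

(b) For $\rho>0$, let $E_\rho$ be the set of $\hx\in N$ such that no $u_{\hy}$ with $\hy\in N$ meets $s_{\hx}$ strictly to the right of $x_0$ and within distance $\rho$ of it. By symmetry it suffices to prove $\hmu(E_\rho)=0$. Suppose not. Fix $\log d<t<h(\mu)$ and a small $\eta$ as in \ref{P5}. Take $E\subset E_\rho$ of positive measure and very small diameter.

Let $\hx,\hy\in E$. The point $u_{\hy}\cap s_{\hx}$ is close to $x_0$, so it lies on $u_{\hx}$ or to its left. Likewise $u_{\hx}\cap s_{\hy}$ lies on $u_{\hy}$ or to its left. By the intermediate value theorem, $u_{\hx}$ and $u_{\hy}$ meet at a point $v$ within distance $O(\diam E)$ of $x_0$ and $y_0$.

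Suppose that $x_{-n}$ and $y_{-n}$ lie in the same component of $f^{-n}(D)$. Then $v$ has the same first $n$ preimages along $\hx$ and along $\hy$. By \ref{P1}, they stay within $O(\diam E)$ of both orbits. Hence $y_{-n}\in B_n(x_{-n},\eta)$ if $\diam E$ is small enough. The projection of $\hf^{-n}E$ is therefore covered by $d^n$ balls $B_n(\cdot,\eta)$, for every $n$. Its measure is at least $\hmu(E)$, which contradicts \ref{P5}.
\end{proof}

\subsection{From topological to transverse intersections}

\begin{lemma}\label{cross}
Let $\cO$ be a periodic orbit whose class has entropy larger than $\log d$. Let $\sigma$ be a stable arc of $\cO$ and $\gamma$ an immersed $C^\infty$ arc. If every path uniformly close to $\sigma$ meets $\gamma$, then $\gamma$ meets $W^s(\cO)$ transversally.
\end{lemma}

\begin{proof}
By Lemma~\ref{sides}, some stable arc of $\cO$ is crossed transversally by unstable arcs of $\cO$ at two distinct points. At most one point of a stable arc is eventually mapped into $\cO$. So there is a transverse homoclinic orbit $(z_j)_{j\in\Z}$ disjoint from $\cO$. The map $f$ is injective on the compact set $\cO\cup\{z_j\}$. Being a local diffeomorphism, it is an embedding on a neighborhood of that set. The Smale--Birkhoff theorem gives a horseshoe $K\supset\cO$ of this embedding.

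Choose $n$ so that $f^n(\sigma)$ lies in the interior of the local stable leaf of a point of $\cO$. Every nearby leaf of $K$ contains a path close to $f^n\circ\sigma$. This path lifts under the covering $f^n$ to a path close to $\sigma$, which meets $\gamma$. So $f^n\circ\gamma$ meets all these leaves. By \ref{P4} it meets $W^s(\cO)$ transversally, and hence so does $\gamma$.
\end{proof}

\subsection{Proof of Proposition~\ref{trap}}
Let $x$ and $s$ be as in Lemma~\ref{sides}. By \ref{P1}, some subarc $s'$ of $s$, with $x$ in its interior, lies in $B_m(x,\delta/2)$ for every $m$. Let $\Sigma$ be the vertical slab of the chart over $s'$. Choose $\rho>0$ so that the ball of radius $2\rho$ around $x$ lies in the interior of $\Sigma$. It does not depend on $m$.

Now fix $m$. Choose stable arcs $s_-$ and $s_+$ of $\cO$, below and above $s$, so close to $s$ that the closed strip $R\subset\Sigma$ between them lies in $B_m(x,\delta)$.

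Let $\gamma$ be an unstable arc of $\cO'$, of diameter less than $\rho$, that meets a small neighborhood of $x$ inside $R$. It stays in the interior of $\Sigma$. If it leaves $R$, it has points strictly on both sides of $s_+$, say. It then meets every path close to $s_+$, and Lemma~\ref{cross} gives $\cO'\preceq\cO$. Thus $x\in U(\cO,m,\rho)$.

Next choose unstable arcs $u_-$ and $u_+$ of $\cO$ that cross the interior of $s'$ transversally, on the two sides of $x$. Take $s_\pm$ closer to $s$ if necessary, so that $u_\pm$ are disjoint in $R$ and cross it from bottom to top, away from its vertical sides. The four arcs bound an open rectangle $V\subset R$ containing $x$.

Let $\cO'$ be as in the definition of $S(\cO,m)$, and let $L$ be a stable arc of $\cO'$ meeting $V$. Since $\cO'\neq\cO$, the arc $L$ is disjoint from $s_\pm$. If $L\not\subset R$, then a subarc of $L$ in the interior of $R$ joins the two sides of $u_+$, say. Every path close to this subarc meets $u_+$. Lemma~\ref{cross}, applied to $\cO'$, gives $\cO\preceq\cO'$. Thus $x\in S(\cO,m)$.\qed

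\section{Preimages of a stable arc}\label{s4}

The itinerary of a point determines an inverse branch near that point. A long arc may pass near the same point many times, so we also need to know on which passage the point lies. We keep track of this in the universal cover.

Let $F:\R^2\to\R^2$ be a lift of $f$. It is a diffeomorphism, and $F\circ g=\theta(g)\circ F$ for an injective endomorphism $\theta$ of $\Gamma$ whose image has index $d$. The translations are the orientation-preserving elements of $\Gamma$, so $\theta$ maps them to translations. It acts on them by a linear map $A$ with $|\det A|=d$. The maps $F-A$ and $F^{-1}-A^{-1}$ are bounded.

Let $\delta<1/2$ be so small that each nontrivial element of $\Gamma$ moves every point by more than $(\|Df\|+3)\delta$. Let $\cC$ be a finite Borel partition of $M$ into sets of diameter less than $\delta$, and put $\cC^m=\bigvee_{i=0}^mf^{-i}\cC$. The partition $\cC$ lifts to a partition of $\R^2$ into \emph{cells} of diameter less than $\delta$, on which $\Gamma$ acts freely.

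Let $\sigma$ be an embedded arc of length at most $1$, let $z\in f^{-n}(\sigma)$, and let $0\leq t\leq n$. Denote by $L_t(z)$ the component of $f^{-(n-t)}(\sigma)$ containing $f^tz$. It is an arc. Choose a lift $w$ of $f^tz$. Let $Q$ be the cell containing $w$, and $\tilde L$ the lift of $L_t(z)$ through $w$. The \emph{address} $\alpha_t(z)$ is the $\Gamma$-orbit of the pair $(Q,\tilde L)$. It determines $L_t(z)$.

\begin{lemma}\label{address}
There is $K=K(f,\cC)\geq1$ with the following property. Let $Z\subset f^{-n}(\sigma)$ be such that each $L_0(z)$, $z\in Z$, lies in a ball of radius $\delta$. Then for $0\leq t<t+m\leq n$ and $z\in Z$:
\begin{enumerate}
\item $\alpha_t(z)$ is determined by $\alpha_{t+m}(z)$ and the atom of $\cC^m$ containing $f^tz$;
\item for a given value of $\alpha_{t+m}(z)$, the address $\alpha_t(z)$ takes at most $Km^2d^m$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
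(1) Suppose that $z$ and $z'$ share these data. Lift $f^tz$ and $f^tz'$ to points $w,w'$ of one cell. By the choice of $\delta$ and induction on $i\leq m$, the points $F^iw$ and $F^iw'$ lie in one cell. The addresses at time $t+m$ agree and $\Gamma$ acts freely on cells, so $F^mw$ and $F^mw'$ lie on the same lifted arc. Its preimage under $F^m$ contains both $w$ and $w'$.

(2) Let $(Q',\tilde L')$ represent the given address. Then $F^mw\in g(Q'\cap\tilde L')$ for some $g\in\Gamma$. By changing the lift $w$, we can take $g$ in a fixed set of $d^m$ representatives of $\theta^m(\Gamma)\backslash\Gamma$. The element $g$ determines $\tilde L=F^{-m}(g\tilde L')$. It remains to show that $\tilde L\cap F^{-m}(gQ')$ has diameter $O(m)$, because it then meets $O(m^2)$ cells. Since $d\geq2$, one eigenvalue of $A$ has modulus greater than $1$. There are two cases.

Suppose that the other eigenvalue has modulus at least $1$. Then the norms $\|A^{-i}\|$, $i\geq0$, are bounded. As $F^{-1}-A^{-1}$ is bounded, $F^{-m}(gQ')$ has diameter $O(m)$.

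Suppose now that it has modulus less than $1$. For $u,v\in\tilde L$ and $0\leq i\leq n$, put $e_i=F^{i-t}u-F^{i-t}v$. The vectors $e_{i+1}-Ae_i$ are bounded by a constant depending only on $f$. We have $|e_0|\leq1$ by the hypothesis on $L_0(z)$, and $|e_n|\leq1$ by the hypothesis on $\sigma$. Summing a geometric series forward from time $0$ bounds the component of $e_t$ along the contracting direction of $A$. Summing backward from time $n$ bounds the other component. So the diameter of $\tilde L$ is bounded in terms of $f$ alone.
\end{proof}

\section{The entropy created near unrelated classes}\label{s5}

\subsection{Statement of the main proposition}

\begin{prop}\label{main}
Let $\mu_k$ be ergodic measures with $h(\mu_k)>\log d$, converging to a measure $\nu$ with ergodic decomposition $\int\nu_x\,d\nu(x)$. Assume either that they all belong to one class $\cH$, or that they belong to pairwise distinct classes; in the second case set $\cH=\emptyset$. Then
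\begin{equation}\label{ineq}
\limsup_{k\to\infty}h(\mu_k)\leq\log d+\int_{\{x:\,\nu_x\in\cH\}}\big(h(\nu_x)-\log d\big)^+\,d\nu(x).
\end{equation}
\end{prop}

\subsection{Proof of Proposition~\ref{main}}
Denote the right-hand side of \eqref{ineq} by $\beta$. We may assume that $h(\mu_k)$ converges, and we pass to further subsequences freely.

\head{Step 1. Choice of the scale.}
Fix $\epsilon>0$. Take $r$, $C$ and $\delta$ as in \ref{P6}, with $\delta$ small enough for Section~\ref{s4}. Choose the partition $\cC$ so that its atoms have $\nu$-null boundaries. Let $K$ be the constant of Lemma~\ref{address}.

\head{Step 2. The two types of classes.}
Let $X=\{x:h(\nu_x)>\log d,\ \nu_x\notin\cH\}$. Choose finitely many periodic orbits $\cO_i$ such that the sets
\[
X_i=\{x\in X:\nu_x\text{ is related to }\cO_i\}
\]
have positive measure and cover $X$ up to measure less than $\epsilon$. Let $\cO'_k$ be a periodic orbit in the class of $\mu_k$. For large $k$ it is related to none of the $\cO_i$. After passing to a subsequence, we can give each index $i$ one of two types:
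\[
\text{type U: }\cO'_k\not\preceq\cO_i\text{ for all }k,\qquad
\text{type S: }\cO_i\not\preceq\cO'_k\text{ for all }k.
\]
Define the open sets
\[
G_U=\bigcup_{i\text{ of type U}}U(\cO_i,m,\rho),\qquad
G_S=\bigcup_{i\text{ of type S}}S(\cO_i,m),\qquad G=G_U\cup G_S.
\]
Apply Proposition~\ref{trap} to the ergodic components of $\nu$. It allows us to fix $\rho>0$ so that $\nu(X\setminus G)<2\epsilon$ \emph{for every} $m$. It also shows that $G_S$ is either empty or of positive $\nu$-measure. Fix an integer $N>\delta/\rho$.

\head{Step 3. The cost function.}
Give each atom $P$ of $\cC^m$ the weight
\[
\omega(P)=\tfrac12\nu(P)+\tfrac12(\#\cC)^{-m-1},
\]
so that $\sum_P\omega(P)\leq1$. Put $I_m(x)=-\log\omega(P)$ for $x\in P$. The functions $I_m/m$ are uniformly bounded. By the Shannon--McMillan--Breiman theorem, $\limsup_mI_m(x)/m\leq h(\nu_x)$ for $\nu$-almost every $x$. So we can fix $m$ such that
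\begin{equation}\label{choicem}
\int\Big(\frac{I_m(x)}m-h(\nu_x)\Big)^+d\nu(x)<\epsilon
\qquad\text{and}\qquad\frac1m\log(3Km^2NC)<\epsilon.
\end{equation}
Define $c=m\log d$ on $G$, and $c=\max(I_m,m\log d)$ outside $G$. Then
\begin{equation}\label{cost}
\frac1m\int c\,d\nu\leq\log d+\int_{M\setminus G}\big(h(\nu_x)-\log d\big)^+d\nu+\epsilon
\leq\beta+\big(1+2h_{top}(f)\big)\epsilon.
\end{equation}
The function $c$ is bounded. Since $G$ is open, $c$ is upper semicontinuous outside the boundaries of the atoms of $\cC^m$, which are $\nu$-null. Hence there is a continuous $\varphi\geq c$ with $\int\varphi\,d\nu<\int c\,d\nu+\epsilon$. We now fix any $k$ large enough that
\[
\int\varphi\,d\mu_k<\int c\,d\nu+\epsilon,\qquad\text{and}\qquad\mu_k(G_S)>0\ \text{ if }G_S\neq\emptyset.
\]

\head{Step 4. Homoclinic points and their records.}
Apply Lemma~\ref{points} to $\mu_k$, $\cO'_k$, $t=h(\mu_k)-\epsilon$ and $\varphi$. Take $W=G_S$ if this set is nonempty, and $W=M$ otherwise. We obtain $\eta$, arcs $\gamma$ and $\sigma$, and sets $Z$ for arbitrarily large $n$. Below, $K_1$ and $K_2$ are constants that do not depend on $n$. Put
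\[
T=\frac nm\Big(\int c\,d\nu+2\epsilon\Big).
\]
Each $z\in Z$ has a residue $a\in\{0,\dots,m-1\}$ such that the sum of $c(f^iz)$ over the times $i<n$ congruent to $a$ modulo $m$ is at most $T$. Discarding all but a fraction $1/m$ of $Z$, we may assume that $a$ is the same for all points. Set $t_j=a+jm$ for $0\leq j\leq J$, where $t_J\leq n<t_J+m$. Then
\begin{equation}\label{Z}
\#Z\geq\frac1me^{n(h(\mu_k)-\epsilon)},\qquad\sum_{j<J}c(f^{t_j}z)\leq T\quad(z\in Z).
\end{equation}

For $z\in Z$, the window $[t_j,t_{j+1}]$ is an \emph{S-window} if $f^{t_j}z\in G_S$, a \emph{U-window} if $f^{t_j}z\in G_U\setminus G_S$, and a \emph{free window} otherwise. The \emph{record} of $z$ consists of:
\begin{itemize}
\item the type of each window;
\item for each free window, the atom $P_j\in\cC^m$ containing $f^{t_j}z$;
\item if $G_S\neq\emptyset$, the addresses $\alpha_{t_j}(z)$ for $0\leq j\leq J$.
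\end{itemize}

\head{Step 5. The number of records.}
Give a free window the weight $\omega(P_j)$ and any other window the weight $d^{-m}$. The weight of a record is the product of the weights of its windows. By \eqref{Z} and the definition of $c$, every record that occurs has weight at least $e^{-T}$.

Suppose that $G_S\neq\emptyset$. For $z\in Z$, the arc $L_0(z)$ is a stable arc of $\cO'_k$ through a point of $G_S$. It therefore lies in a ball of radius $\delta$, and Lemma~\ref{address} applies. We sum the weights backward in time. Since $n-t_J<m$, the last address takes at most $K_1$ values. Given $\alpha_{t_{j+1}}$, the sum of the weights of the $j$-th window, over all choices of its type, its atom and the address $\alpha_{t_j}$, is at most
\[
\sum_P\omega(P)+2\,(Km^2d^m)\,d^{-m}\leq3Km^2.
\]
If $G_S=\emptyset$, there are no addresses, and the corresponding sum is at most $1+d^{-m}$. In both cases,
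\begin{equation}\label{records}
\#\{\text{records of points of }Z\}\leq K_1(3Km^2)^Je^T.
\end{equation}

\head{Step 6. The number of points with a given record.}
Let $Z'\subset Z$ be the set of points with one record. We identify points of $\gamma$ with their parameters in $[0,1]$. We claim that for every $t_j$-small interval $I$ with $j<J$, the set $Z'\cap I$ is covered by at most $NCe^{\epsilon m}$ intervals that are $t_{j+1}$-small.

\emph{Free window.} The set $f^{t_j}(Z')$ lies in $P_j$, hence in one ball $B_m(x,\delta)$. Apply \ref{P6}.

\emph{S-window.} All points of $Z'$ have the same address at time $t_j$. So $f^{t_j}(Z')$ lies on a single stable arc of $\cO'_k$. This arc meets $G_S$, so it lies in one ball $B_m(x,\delta)$. Apply \ref{P6}.

\emph{U-window.} Cut $I$ into $N$ equal intervals. Their images under $f^{t_j}\circ\gamma$ are unstable arcs of $\cO'_k$ of length at most $\delta/N<\rho$. Each of these arcs that comes from an interval meeting $Z'$ meets $G_U$, so it lies in one ball $B_m(x,\delta)$. Apply \ref{P6} to each of them.

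This proves the claim. The interval $[0,1]$ is covered by a number of $t_0$-small intervals that is bounded independently of $n$. For a $t_J$-small interval reparametrized by $[0,1]$, all the maps $f^i\circ\gamma$ with $i\leq n$ are Lipschitz with constant $\delta\|Df\|^m$. Such an interval therefore contains at most $1+\delta\|Df\|^m/\eta$ points of the $(n,\eta)$-separated set $Z$. By induction on $j$,
\begin{equation}\label{fiber}
\#Z'\leq K_2\,(NCe^{\epsilon m})^J.
\end{equation}

\head{Step 7. End of the proof.}
Combine \eqref{Z}, \eqref{records} and \eqref{fiber}, use $J\leq n/m$, and let $n\to\infty$. We get
\[
h(\mu_k)-\epsilon\leq\frac1m\Big(\int c\,d\nu+2\epsilon\Big)+\epsilon+\frac1m\log(3Km^2NC).
\]
By \eqref{choicem} and \eqref{cost}, this gives $h(\mu_k)\leq\beta+(6+2h_{top}(f))\epsilon$ for all large $k$ in our subsequence. Since $h(\mu_k)$ converges and $\epsilon$ is arbitrary, \eqref{ineq} follows.\qed

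\section{Topological classes sharing a horseshoe}\label{s6}

In this example the vertical coordinate acts as a stack, much as in Krieger's Dyck shift \cite{Kr}. A horseshoe pushes binary digits onto it, and two other branches remove them. An orbit can shadow the horseshoe for as long as it likes, and then return exactly to its initial height $y_k$. That height labels its class.

\subsection{The interval maps}
Let $I=[0,1]$ and $I'=[1/10,9/10]$. Choose disjoint closed intervals $I_0<I_*<I_1<I_\tau$ in the interior of $I'$. For $i=0,1$, let $a_i$ be the increasing affine map from $I$ onto $I_i$. For a binary word $w=w_1\dots w_q$, put $a_w=a_{w_1}\circ\dots\circ a_{w_q}$. Choose increasing $C^\infty$ embeddings $b_0,b_1,\tau:I\to\Int I$ such that:
\begin{itemize}
\item $b_i\circ a_i$ is the identity on $I'$;
\item $\tau(I_\tau)=I'$, and $\tau$ has infinitely many fixed points $y_k\in\Int I_\tau$ with $\tau'(y_k)<1$.
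\end{itemize}
For the second condition, let $\tau-\mathrm{id}$ be flat and oscillating near a point of $\Int I_\tau$.

Set $D=I_*\cup\overline{I\setminus I'}$. Let $Y_k$ be the closure of $\bigcup_wa_w(D\cup\{y_k\})$, where $w$ runs over all finite words, including the empty one. Then
\begin{equation}\label{Y}
Y_k=D\cup\{y_k\}\cup a_0(Y_k)\cup a_1(Y_k),\qquad\text{so that}\qquad Y_k\cap I_\tau=\{y_k\}.
\end{equation}
The maps $b_i$ send $Y_k$ into itself. Indeed, a point of $Y_k\cap a_i(I')$ lies in $a_i(Y_k)$ by \eqref{Y}, and $b_i$ sends it back to $Y_k$. By monotonicity, $b_i$ sends every point outside $a_i(I')$ into $I\setminus I'\subset D$. Similarly $\tau$ fixes $y_k$ and sends $I\setminus I_\tau$ into $D$, so $\tau(Y_k)\subset Y_k$.

Fix $q\geq1$. The $2^q$ intervals $a_w(I)$ with $|w|=q$ are disjoint. Between two consecutive ones lies the interval $a_u(I_*)$, where $u$ is the longest common prefix of the two words. This gives $\ell=2^{q+1}-1$ disjoint intervals. List them from bottom to top, and let $\psi_e$ be the affine map from $I$ onto the $e$-th one, increasing for odd $e$ and decreasing for even $e$. The maps with odd index are the $a_w$. Put
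\[
\psi_{\ell+1}=b_0,\qquad\psi_{\ell+2}=b_1,\qquad\psi_{\ell+3}=\tau.
\]
Since $a_u(I_*)\subset Y_k$, we have
\begin{equation}\label{inv}
\psi_e(Y_k)\subset Y_k\qquad\text{for all }e\text{ and }k.
\end{equation}

\subsection{The local diffeomorphism}
Let $J=[0,1/2]\subset\R/\Z$, and choose disjoint closed intervals $J_1<\dots<J_{\ell+3}$ in its interior. Let $\phi_e$ be the affine map from $J_e$ onto $J$ with the same monotonicity as $\psi_e$. Write $\mathbb T^2=\R/\Z\times\R/2\Z$ and $\mathbb A=\R/\Z\times I$.

\begin{lemma}\label{model}
There is a $C^\infty$ local diffeomorphism $f$ of $\mathbb T^2$, of degree $4$, that equals $\phi_e\times\psi_e$ on each rectangle $J_e\times I$ and maps the rest of $\mathbb A$ into $\mathbb A\setminus(J\times I)$.
\end{lemma}

\begin{proof}
The fourfold cover $\R/4\Z\times\R/2\Z$ contains four consecutive lifts $R_0,\dots,R_3$ of $J\times I$. Use the orientation-preserving map $\phi_e\times\psi_e$ to send $J_e\times I$ into $R_0$ if $e\leq\ell$, and into $R_{e-\ell}$ otherwise. The images are disjoint horizontal strips that cross these rectangles.

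Join the end of each strip to the beginning of the next one, cyclically, by a band in $\R/4\Z\times\Int I$ outside the $R_i$. For $e<\ell$ the two strips are adjacent in $R_0$ and run in opposite directions. The band is then a U-turn, alternately on the right and on the left of $R_0$. The other four bands run from each $R_i$ to the next. Keeping the U-turns close to $R_0$, we can make all the bands disjoint.

We obtain a smooth embedding of $\mathbb A$ as an essential annulus, isotopic to $(x,y)\mapsto(4x,y)$. By isotopy extension, it extends to a diffeomorphism from $\mathbb T^2$ onto the cover. Compose this diffeomorphism with the covering map.
\end{proof}

Call $J_e\times I$ a \emph{pushing rectangle} if $e\leq\ell$ is odd. On these $2^q$ rectangles $f$ is affine, expands horizontally, contracts vertically, and has disjoint images. The points with a full orbit in their union form a horseshoe $\Lambda$ of entropy $q\log2$. Let $x_*$ be the fixed point of $\phi_{\ell+3}$. Each $p_k=(x_*,y_k)$ is a saddle fixed point.

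\begin{prop}\label{example}
We have $\Lambda\subset\HC(p_k)$ for all $k$, and $p_l\notin\HC(p_k)$ for $l\neq k$.
\end{prop}

\begin{proof}
Take any sequence of $j$ pushing rectangles. The composition of their vertical maps is $a_v$ for a word $v=v_1\dots v_{qj}$. Consider the itinerary that visits the rectangle of $\tau$, then these $j$ rectangles, and then the rectangles of $b_{v_1},\dots,b_{v_{qj}}$ in this order. Near $y_k$ the vertical maps compose to $\tau$. The horizontal maps are expanding and onto $J$. So this itinerary is followed by a saddle periodic point $z=(x,y_k)$.

The unstable manifolds of $z$ and $p_k$ both contain $J\times\{y_k\}$, and their local stable manifolds are vertical. Hence the two orbits are related. By taking longer and longer central blocks of the symbolic sequence of a point of $\Lambda$, we approximate that point by such orbits. Thus $\Lambda\subset\HC(p_k)$.

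By \eqref{inv} and Lemma~\ref{model}, the compact set
\[
X_k=(J\times Y_k)\cup\overline{\mathbb A\setminus(J\times I)}
\]
is forward invariant. It contains the local unstable manifold of $p_k$, hence all of $W^u(p_k)$. By \ref{P3}, every measure related to $p_k$ is supported in $X_k$, so $\HC(p_k)\subset X_k$. For $l\neq k$ we have $p_l\notin X_k$, by \eqref{Y} and because $x_*\in\Int J$.
\end{proof}

\section{Proof of the main theorems}\label{s7}

\begin{proof}[Proof of Theorem~\ref{A}]
Otherwise there are ergodic measures $\mu_k$ in pairwise distinct classes with $h(\mu_k)>\log d+\chi$. A subsequence converges. Proposition~\ref{main}, with $\cH=\emptyset$, gives $\limsup h(\mu_k)\leq\log d$ along it. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\mu_k\in\cH$ satisfy $h(\mu_k)\to h(\cH)$, and let $\nu$ be a limit of a subsequence. Proposition~\ref{main} gives
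\[
h(\cH)-\log d\leq\int_{\{x:\,\nu_x\in\cH\}}\big(h(\nu_x)-\log d\big)^+d\nu(x).
\]
The integrand is at most $h(\cH)-\log d$, which is positive. So almost every ergodic component of $\nu$ belongs to $\cH$ and has entropy $h(\cH)$. This proves existence.

For each $\kappa>0$, the class is coded in \cite{LOP} by an irreducible countable Markov shift with two properties. Every measure of $\cH$ with no exponent in $[-\kappa,\kappa]$ lifts to an ergodic measure of the shift with the same entropy. Every ergodic measure of the shift projects to a measure of $\cH$ with the same entropy. For small $\kappa$, two measures maximizing the entropy in $\cH$ therefore lift to m.m.e.'s of one irreducible shift. These coincide by Gurevich's theorem \cite{Gu}. Hence $\mu_\cH$ is unique, and every limit $\nu$ above equals $\mu_\cH$.
\end{proof}

\begin{proof}[Proof of the Corollary]
These measures are of saddle type. Two homoclinically related ergodic SRB measures of saddle type coincide, by the Hopf argument of Mehdipour and Tahzibi \cite{MT}. Apply Theorem~\ref{A}.
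\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Choose $q$ with $q\log2>H$ and apply Proposition~\ref{example}. The sets $\HC(p_k)$ are pairwise distinct because $p_l\in\HC(p_l)\setminus\HC(p_k)$ for $l\neq k$.
\end{proof}

\end{document}
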